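\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Families without $r$ pairwise disjoint members and their union}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider families of subsets of an $n$-set that do not contain $r$ pairwise disjoint sets together with their union. For all but finitely many pairs $n\ge r\ge3$, we show that their maximum size is exactly $2^n$ less than that of a family on $n+1$ points without $r+1$ pairwise disjoint members, and we solve the version for $r+1$ families explicitly. In the same range, Kleitman's family of consecutive layers is optimal if and only if $n\equiv-1,-2$ or $-3 \pmod{r+1}$.
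\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and denote the collection of its subsets by $2^{[n]}$.
Families $\mathcal G_1,\dots,\mathcal G_k\subset2^{[n]}$ are \emph{cross-dependent} if one cannot pick pairwise disjoint sets $G_i\in\mathcal G_i$, $1\le i\le k$.
A single family is \emph{$k$-dependent} if $k$ copies of it are cross-dependent, and $e(n,k)$ is the largest size of such a family.\footnote{Sets in a configuration are never required to be distinct, so a $k$-dependent family does not contain $\emptyset$. For $n\ge k$ this convention does not affect $e(n,k)$, since $\emptyset$ can be replaced by a missing singleton.}
Finding $e(n,k)$ is the Erd\H os--Kleitman matching problem \cite{Kl2}.
Our subject is another problem that goes back to Erd\H os and Kleitman.

\begin{definition}
A family $\mathcal F\subset2^{[n]}$ is \emph{$r$-sum-free} if the union of $r$ pairwise disjoint members of $\mathcal F$ never belongs to $\mathcal F$.
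The largest size of such a family is denoted by $f(n,r)$.
\end{definition}

These families are called $r$-partition-free in \cite{FK5}. We avoid that name because it has a different meaning in \cite{FK2}.
With $m=\lfloor n/(r+1)\rfloor$, the basic example is
\[
\mathcal K(n,r)=\{F\subset[n]:\ m+1\le|F|<r(m+1)\}.
\]

Answering a question of Erd\H os, Kleitman \cite{Kl3} proved that $f(n,2)=|\mathcal K(n,2)|$ for $n\equiv1\pmod3$, and conjectured the same for the other two residues.
Frankl and Kupavskii \cite{FK5} confirmed this for $n\ge18$ and also solved the version for three families.
For $r\ge3$, Frankl \cite{F} showed that $\mathcal K(n,r)$ is optimal in one residue class, $n\equiv-2\pmod{r+1}$.
The general case is raised in \cite{FK5}, with the comment that even a plausible conjecture for all residues seems hard to find.

Our first result is a formula covering all residues.
For $\mathcal G\subset2^{[n+1]}$ put
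\[
\mathcal G^\circ=\{A\subset[n]:\ A\in\mathcal G\ \text{ and }\ [n+1]\setminus A\in\mathcal G\}.
\]
Each set missing from $\mathcal G$ excludes just one subset of $[n]$, so $|\mathcal G^\circ|\ge|\mathcal G|-2^n$.
If $\mathcal G$ is $(r+1)$-dependent then $\mathcal G^\circ$ is $r$-sum-free, because $r$ pairwise disjoint sets and the complement of their union are pairwise disjoint.

In what follows $n_0$ is a sufficiently large absolute constant. In particular, it does not depend on $r$.

\begin{theorem}
\label{th:1}
Let $n\ge r\ge3$, and suppose that $r\ge9$ or $n\ge n_0$. Then
\begin{equation}
\label{eq:1}
f(n,r)=e(n+1,r+1)-2^n.
\end{equation}
Moreover, the largest $r$-sum-free families are precisely the families $\mathcal G^\circ$, where $\mathcal G\subset2^{[n+1]}$ is a largest $(r+1)$-dependent family.
\end{theorem}

Thus the two problems are equivalent. The explicit values of $f(n,r)$ that result are given in Section~\ref{sec:4}.

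For several families the answer is explicit in every residue class.
Call $\mathcal F_1,\dots,\mathcal F_{r+1}\subset2^{[n]}$ \emph{cross-sum-free} if one cannot pick $F_i\in\mathcal F_i$, $1\le i\le r+1$, so that one of these sets is the disjoint union of the other $r$.

\begin{theorem}
\label{th:2}
Let $n\ge r\ge3$ and $n\ge n_0$. Let $a_1,\dots,a_{r+1}$ be integers with sum $n+2$, any two of which differ by at most one.
If $\mathcal F_1,\dots,\mathcal F_{r+1}\subset2^{[n]}$ are cross-sum-free then
\begin{equation}
\label{eq:2}
\sum_{1\le i\le r+1}|\mathcal F_i|\le\sum_{1\le i\le r+1}\ \sum_{a_i\le j\le n+1-a_i}\binom nj.
\end{equation}
\end{theorem}

Equality holds for $\mathcal F_i=\{F\subset[n]:a_i\le|F|\le n+1-a_i\}$. These families are cross-sum-free, since a disjoint union of members of the $r$ families other than $\mathcal F_i$ has at least $n+2-a_i$ elements.

We pass to the setting of Frankl and Kupavskii \cite{FK2}, who studied families containing no partition of the whole ground set.
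Such a family need not be closed upwards. They make up for this by moving a piece of one block into another block, which gives a second partition.
They carry out these exchanges along a cyclic permutation.
We use a similar exchange, one element at a time, as part of the classical down-compression (cf.\ \cite{Kl1}).
The point is that it still works when the sizes of the blocks are bounded.
This is enough for $r\ge9$, and we present that case first. For smaller $r$ an entropy argument is needed as well.

\numberwithin{equation}{section}
\numberwithin{definition}{section}

\section{The proof of \eqref{eq:1} and \eqref{eq:2} for $r\ge9$}
\label{sec:2}

Up to the last proof of this section, $n\ge r\ge3$ are arbitrary.
Set $k=r+1$, $N=n+1$ and $S(a,b)=\sum_{0\le j\le b}\binom aj$.

A \emph{partition} is a sequence $(P_1,\dots,P_k)$ of pairwise disjoint, possibly empty sets with union $[N]$.
It is an \emph{$L$-partition} if $|P_i|\le L$ for all $i$.
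A \emph{system} is a sequence $\mathcal M=(\mathcal M_1,\dots,\mathcal M_k)$ of subfamilies of $2^{[N]}$, and its size is $\sum_i|\mathcal M_i|$.
It \emph{blocks} a partition if $P_i\in\mathcal M_i$ for some $i$, and it is \emph{$L$-blocking} if it blocks every $L$-partition.

We work in two settings at once.
In the \emph{general setting}, used for \eqref{eq:2}, all systems are allowed.
In the \emph{symmetric setting}, used for \eqref{eq:1}, we require $\emptyset\in\mathcal M_1=\dots=\mathcal M_k$.
In either setting let $b(L)$ be the least size of an $L$-blocking system, and call such a system of size $b(L)$ \emph{optimal}.
Every partition has a part of size at most $N/k$, so
\begin{equation}
\label{eq:2.1}
b(L)\le b(N)\le k\,S(N,N/k).
\end{equation}

\begin{lemma}
\label{lem:2.1}
If $L$ is an integer with $(k-2)L\ge N$, then all families of an optimal $L$-blocking system are closed under taking subsets.
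\end{lemma}

\begin{proof}
Let $\mathcal M$ be optimal and fix $x\in[N]$. Define $\mathcal M'$ as follows.
For $A\subset[N]\setminus\{x\}$, put $A$ in $\mathcal M_i'$ if at least one of $A$, $A\cup\{x\}$ lies in $\mathcal M_i$, and put $A\cup\{x\}$ in $\mathcal M_i'$ if both do.
The system $\mathcal M'$ has the same size as $\mathcal M$ and is allowed in the same setting.

We claim that there is no $L$-partition with two indices $a\ne c$ such that
\begin{equation}
\label{eq:2.2}
\begin{gathered}
x\in P_a,\qquad |P_c|<L,\qquad P_a\notin\mathcal M_a',\qquad P_c\notin\mathcal M_c',\\
P_i\notin\mathcal M_i\quad\text{for all } i\ne a,c.
\end{gathered}
\end{equation}
Indeed, neither $P_c$ nor $P_c\cup\{x\}$ would lie in $\mathcal M_c$, and at least one of $P_a$, $P_a\setminus\{x\}$ would lie outside $\mathcal M_a$.
So $\mathcal M$ would fail to block either the given partition or the one obtained by moving $x$ from $P_a$ to $P_c$. Both are $L$-partitions, and the claim follows.

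Any $k-2$ parts avoiding $x$ have fewer than $N$ elements in total, so one of them has size less than $L$.
Also, a set that avoids $x$ and lies outside $\mathcal M_i'$ lies outside $\mathcal M_i$.
Hence an $L$-partition not blocked by $\mathcal M'$ would satisfy \eqref{eq:2.2}. Thus $\mathcal M'$ is $L$-blocking.

Now suppose that $A\notin\mathcal M_j$ and $A\cup\{x\}\in\mathcal M_j$ for some $A$ and $j$.
Then $x\notin A$ and $A\in\mathcal M_j'$.
Delete $A$ from $\mathcal M_j'$. In the symmetric setting delete it from all the families, noting that there $A\ne\emptyset$.
By optimality, the resulting system fails to block some $L$-partition $(P_1,\dots,P_k)$.

This partition is blocked by $\mathcal M'$, and a non-empty set occurs in it at most once.
So in both settings there is exactly one index $d$ with $P_d\in\mathcal M_d'$, and $P_d=A\notin\mathcal M_d$.
Let $x\in P_a$. Then $a\ne d$, and we can choose $c\ne a,d$ with $|P_c|<L$.
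Now \eqref{eq:2.2} holds, a contradiction. As $x$ was arbitrary, the lemma is proved.
\end{proof}

Let us apply this with $L=N$.
If $\mathcal M$ is an optimal $N$-blocking system, the families $\mathcal G_i=2^{[N]}\setminus\mathcal M_i$ are closed upwards.
They are therefore cross-dependent, since pairwise disjoint members could be enlarged to a partition.
Conversely, the sets missing from cross-dependent families form an $N$-blocking system. Hence
\begin{equation}
\label{eq:2.3}
b(N)=k\bigl(2^N-e(N,k)\bigr)\quad\text{in the symmetric setting.}
\end{equation}

For the general setting we use the following result of Frankl and Kupavskii.

\begin{theorem}[\cite{FK4}]
Let $N=km+q\ge k\ge3$ with $0\le q<k$. If $\mathcal G_1,\dots,\mathcal G_k\subset2^{[N]}$ are cross-dependent then
\[
\sum_{1\le i\le k}|\mathcal G_i|\le(k-q-1)\binom Nm+k\sum_{j>m}\binom Nj.
\]
\end{theorem}

Of the numbers $a_i$ in Theorem~\ref{th:2}, exactly $q+1$ equal $m+1$ and the rest equal $m$. Therefore
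\begin{equation}
\label{eq:2.4}
b(N)\ge\sum_{1\le i\le k}S(N,a_i-1)\quad\text{in the general setting.}
\end{equation}

From now on $L=\lfloor n/2\rfloor$, so that $N/2-1\le L<N/2$.

\begin{lemma}
\label{lem:2.2}
Suppose that $n\ge n_0$, or that $r\ge9$ and the setting is symmetric.
Then every optimal $L$-blocking system is $N$-blocking. In particular, $b(L)=b(N)$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}, given Lemma \ref{lem:2.2}]
Let $\mathcal F_1,\dots,\mathcal F_k\subset2^{[n]}$ be cross-sum-free.
For $X\subset[N]$ let $\pi(X)$ be the one of $X$, $[N]\setminus X$ that avoids the element $N$. Define
\[
\mathcal M_i=\{X\subset[N]:\ |X|\le L,\ \pi(X)\notin\mathcal F_i\}.
\]
If $(P_1,\dots,P_k)$ is a partition and $N\in P_a$, then $\pi(P_a)$ is the disjoint union of the sets $\pi(P_i)=P_i$, $i\ne a$.
So $\pi(P_i)\notin\mathcal F_i$ for some $i$, and $\mathcal M$ is $L$-blocking.
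Since $L<N/2$, the map $\pi$ is an injection from $\mathcal M_i$ into $2^{[n]}\setminus\mathcal F_i$. Thus
\begin{equation}
\label{eq:2.5}
\sum_{1\le i\le k}\bigl(2^n-|\mathcal F_i|\bigr)\ge\sum_{1\le i\le k}|\mathcal M_i|\ge b(L)=b(N).
\end{equation}
Now $S(N,a_i-1)=S(n,a_i-1)+S(n,a_i-2)$ is the number of subsets of $[n]$ whose size is below $a_i$ or above $n+1-a_i$.
Hence \eqref{eq:2.4} and \eqref{eq:2.5} give \eqref{eq:2}.

If $\mathcal F$ is $r$-sum-free, take $\mathcal F_1=\dots=\mathcal F_k=\mathcal F$.
As $\emptyset\notin\mathcal F$, the system $\mathcal M$ is allowed in the symmetric setting, and \eqref{eq:2.5} holds there.
By \eqref{eq:2.3} we get $|\mathcal F|\le e(N,k)-2^n$.
The bound is attained by $\mathcal G^\circ$ for every largest $k$-dependent family $\mathcal G$, which proves \eqref{eq:1}.

Finally, let $|\mathcal F|=f(n,r)$. Then equality holds throughout \eqref{eq:2.5}.
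By Lemma~\ref{lem:2.2}, $\mathcal M$ is an optimal $N$-blocking system, so $\mathcal G=2^{[N]}\setminus\mathcal M_1$ is a largest $k$-dependent family.
Also $\pi(\mathcal M_1)=2^{[n]}\setminus\mathcal F$, which says that $\mathcal F=\mathcal G^\circ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2.2} for $r\ge9$]
Here $N\ge k\ge10$ and $(k-2)L\ge N$. Let $\mathcal M$ be an optimal $L$-blocking system.
We first check that
\begin{equation}
\label{eq:2.6}
|\mathcal M_i|<2^L\quad\text{for all }i.
\end{equation}
The usual entropy bound gives $S(N,N/10)\le2^{0.469N}$.
In the general setting \eqref{eq:2.1} yields $|\mathcal M_i|\le N2^{0.469N}$, which is less than $2^L$ for $n\ge n_0$.
In the symmetric setting it yields $|\mathcal M_i|\le S(N,N/10)$.
For $N\ge33$ we have $0.469N<N/2-1$.
The ranges $N=10$, $11\le N\le19$, $20\le N\le29$ and $30\le N\le32$ are covered by
\[
S(10,1)=11<2^4,\qquad S(19,1)=20<2^5,
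\]
\[
S(29,2)=436<2^9,\qquad S(32,3)=5489<2^{14}.
\]

By Lemma~\ref{lem:2.1} and \eqref{eq:2.6}, no $\mathcal M_i$ has a member of size $L$ or more.
Suppose that some partition is not blocked.
If it has a part of size greater than $L$, move one element from that part to a part of size less than $L$; there is one because $kL\ge N$.
The first part still has at least $L$ elements and the second has grown, so the new partition is not blocked either.
Repeating this we reach an $L$-partition that is not blocked, a contradiction.
\end{proof}

\section{The proof of \eqref{eq:1} and \eqref{eq:2} for $3\le r\le8$}
\label{sec:3}

It remains to prove Lemma~\ref{lem:2.2} for each fixed $r$ with $3\le r\le8$ and all large $N$.
The count behind \eqref{eq:2.6} no longer works. We show instead that small sets outside the system force many large sets into it, and that by optimality these force many small sets to stay outside.

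Suppose that for infinitely many $N$ there is an optimal $L$-blocking system $\mathcal M$ that is not $N$-blocking.
All asymptotic notation refers to this sequence of systems.
Put $p=1/k$ and $\mathcal M^*=\mathcal M_1\cup\dots\cup\mathcal M_k$, and note that $(1-p)/r=p$.
Let $H$ denote entropy with natural logarithms, and let $h(z)=-z\ln z-(1-z)\ln(1-z)$.

For real numbers $u>0$ and $\delta$, we say that $(u,\delta)$ is \emph{attained} if $\mathcal M^*$ has at least $e^{(h(p)-\delta-o(1))N}$ members of size at least $(p+u-o(1))N$.
By \eqref{eq:2.1} we have $|\mathcal M^*|\le ke^{h(p)N}$, so
\begin{equation}
\label{eq:3.1}
\delta\ge0\quad\text{whenever $(u,\delta)$ is attained.}
\end{equation}
Our aim is to contradict this.

\begin{lemma}
\label{lem:3.1}
Let $v>pN$. The number of pairs $(i,X)$ with $X\in\mathcal M_i$ and $|X|\ge v$ is at most the number of pairs $(i,T)$ with $T\in2^{[N]}\setminus\mathcal M_i$ and $|T|\le(N-v)/r$.
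\end{lemma}

\begin{proof}
From each $\mathcal M_i$ delete all sets of size at least $v$, and add all sets of size at most $(N-v)/r$.
A partition with a part of size at least $v$ has another part of size at most $(N-v)/r$, so it is blocked by the new system.
The other $L$-partitions remain blocked.
The new system is allowed in the same setting, so it is not smaller than $\mathcal M$.
\end{proof}

The next lemma combines Kleitman's averaging over partitions \cite{Kl2} with the blowing-up argument of Ahlswede, G\'acs and K\"orner \cite{AGK}.

\begin{lemma}
\label{lem:3.2}
Fix $i$, and let $\mathcal T\subset2^{[N]}\setminus\mathcal M_i$ be a non-empty family of sets of size $\tau N$, where $\tau\le p$.
Choose $T\in\mathcal T$ uniformly, and form $X$ by keeping each element of $[N]\setminus T$ independently with probability $1/r$.
Let $\mathcal Y$ consist of the members of $\mathcal M^*$ of size at least $(1-\tau)N/r-N^{2/3}$.
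Then, uniformly in $\mathcal T$,
\begin{equation}
\label{eq:3.2}
\ln|\mathcal Y|\ge H(X)-o(N).
\end{equation}
\end{lemma}

\begin{proof}
We use the bounded differences inequality \cite{Mc}: if $Z$ is a function of at most $N$ independent variables, each of which affects it by at most one, then
$\Pr(|Z-EZ|\ge\lambda)\le2e^{-2\lambda^2/N}$.

Fix $T$, put $P_i=T$, and distribute the remaining elements uniformly and independently among the other $r$ parts.
With probability $1-o(1)$ each of these parts has size within $N^{2/3}$ of $(1-\tau)N/r\le N/3$.
We then have an $L$-partition. It is blocked and $T\notin\mathcal M_i$, so one of the $r$ random parts lies in $\mathcal Y$.
Each of them is distributed as $X$ given $T$. Hence $\Pr(X\in\mathcal Y\mid T)\ge1/(2r)$ for large $N$.

Let $Z$ be the Hamming distance from $X$ to $\mathcal Y$.
Given $T$, it vanishes with probability at least $1/(2r)$, so its mean is $O(\sqrt N)$ by the inequality above.
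A second application gives $\Pr(Z>N^{2/3})=o(1)$.
At most $|\mathcal Y|e^{o(N)}$ sets lie within distance $N^{2/3}$ of $\mathcal Y$.
Conditioning on whether $Z\le N^{2/3}$, we obtain
\[
H(X)\le\ln2+\ln|\mathcal Y|+o(N)+\Pr(Z>N^{2/3})\,N\ln2,
\]
which is \eqref{eq:3.2}.
\end{proof}

We bound $H(X)$ by a strong data processing inequality, applied one coordinate at a time in the usual way (cf.\ \cite{AG}).
Put $\gamma=\bigl(\frac1k+\frac1r\bigr)\ln r$.

\begin{lemma}
\label{lem:3.3}
In the notation of Lemma~\ref{lem:3.2},
\begin{equation}
\label{eq:3.3}
h(p)-\frac{H(X)}N\le\frac1k\Bigl(h(p)-\frac{\ln|\mathcal T|}N\Bigr)-\gamma(p-\tau).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\[
g(z)=\frac{h(p)-h(z)}k-\gamma(p-z)-h(p)+h\Bigl(\frac{1-z}r\Bigr)
\]
is non-negative on $[0,1]$.
Since $h'(p)=\ln r$, we have $g(p)=g'(p)=0$. Moreover,
\[
g''(z)=\frac{r-1-rz}{kz(1-z)(r-1+z)}.
\]
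Thus $g$ is convex on $[0,1-1/r]$. This interval contains $p$, so $g\ge0$ there.
On $[1-1/r,1]$ the function is concave, and it suffices to check $z=1$.
From $h(p)=\ln k-\frac rk\ln r$ we get $g(1)=\ln r-\frac rk\ln k$.
This is positive because $(1+1/r)^r<3\le r$.

Now let $z_j=\Pr\bigl(j\in T\mid T\cap[j-1]\bigr)$ for $j\in[N]$.
Then $\sum_jEz_j=\tau N$, and the chain rule gives $\sum_jEh(z_j)=\ln|\mathcal T|$.
Given both $T\cap[j-1]$ and $X\cap[j-1]$, the element $j$ belongs to $X$ with probability $(1-z_j)/r$.
Conditioning does not increase entropy, so
\[
H(X)\ge\sum_{1\le j\le N}Eh\Bigl(\frac{1-z_j}r\Bigr).
\]
Hence \eqref{eq:3.3} follows from $\sum_jEg(z_j)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2.2} for $3\le r\le8$]
A partition not blocked by $\mathcal M$ has a part of size at least $L+1\ge N/2$.
So it has another part $P_i\notin\mathcal M_i$ of size $\tau N$ with $\tau\le1/(2r)$.
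Apply Lemma~\ref{lem:3.2} to $\mathcal T=\{P_i\}$, for which $H(X)=(1-\tau)Nh(1/r)$.
It shows that $(u_0,\delta_0)$ is attained, where
\[
u_0=\frac{2r-1}{2r^2}-p=\frac{r-1}{2r^2k},\qquad
\delta_0=h\Bigl(\frac1k\Bigr)-\Bigl(1-\frac1{2r}\Bigr)h\Bigl(\frac1r\Bigr).
\]

Next suppose that $(u,\delta)$ is attained.
By Lemma~\ref{lem:3.1} there are at least $e^{(h(p)-\delta-o(1))N}$ pairs $(i,T)$ with $T\notin\mathcal M_i$ and $|T|\le(p-u/r+o(1))N$.
There are at most $k(N+1)$ possibilities for $i$ and $|T|$. So we find a family $\mathcal T$ as in Lemma~\ref{lem:3.2} with
\[
p-\tau\ge\frac ur-o(1),\qquad\frac{\ln|\mathcal T|}N\ge h(p)-\delta-o(1).
\]
As $(1-\tau)/r=p+(p-\tau)/r$, the inequalities \eqref{eq:3.2} and \eqref{eq:3.3} show that
\[
\Bigl(\frac u{r^2},\ \frac\delta k-\frac{\gamma u}r\Bigr)
\]
is attained as well.

Starting from $(u_0,\delta_0)$ we thus obtain attained pairs $(u_1,\delta_1)$ and $(u_2,\delta_2)$.
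The ratios $\rho_j=\delta_j/(u_j\ln r)$ satisfy
\begin{equation}
\label{eq:3.4}
\rho_{j+1}=\frac{r^2\rho_j-2r-1}{r+1}.
\end{equation}
The initial values, with $\delta_0$ rounded to four decimals, are
\[
\begin{array}{c|cccccc}
r&3&4&5&6&7&8\\ \hline
u_0&1/36&3/160&1/75&5/504&3/392&7/1152\\
\delta_0&0.0319&0.0084&0.0002&-0.0029&-0.0041&-0.0044
\end{array}
\]
For $r=6,7,8$ we already have $\delta_0<0$.
For $r=4,5$ we have $\rho_0<1/3$, and \eqref{eq:3.4} gives $\rho_1<0$.
For $r=3$ we have $\rho_0<1.1$, so $\rho_1<0.725$ and $\rho_2<0$.
Each case contradicts \eqref{eq:3.1}.
\end{proof}

Only six values of $r$ and two settings were involved here, so a single constant $n_0$ serves for all $r\ge3$. This completes the proof of Theorems~\ref{th:1} and~\ref{th:2}.

\section{Applications}
\label{sec:4}

\begin{definition}
For $N=k(m+1)-t$ with $1\le t\le k$, put
\[
\mathcal P(N,k)=\{G\subset[N]:\ |G|+|G\cap[t-1]|\ge m+1\}.
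\]
\end{definition}

This family is $k$-dependent. We need the following known cases of the matching problem, in the same notation.

\begin{theorem}
\label{th:4.2}
Let $k\ge4$.
\begin{enumerate}
\item[(i)] {\rm(Kleitman \cite{Kl2})} If $t=1$ then $e(N,k)=|\mathcal P(N,k)|$ and $e(N+1,k)=2e(N,k)$.
\item[(ii)] {\rm(Frankl and Kupavskii \cite{FK1,FK3})} If $m\ge1$, and either $t=2$ or $k\ge tm+3t+3$, then $e(N,k)=|\mathcal P(N,k)|$.
\end{enumerate}
\end{theorem}

We can now decide when the theorem of Kleitman, Frankl and Kupavskii on $f(n,2)$ extends to larger $r$.

\begin{theorem}
\label{th:4.3}
Let $n$ and $r$ be as in Theorem~\ref{th:1}, and write $n=(r+1)(m+1)-\ell$ with $1\le\ell\le r+1$. Then
\begin{equation}
\label{eq:4.1}
f(n,r)=|\mathcal K(n,r)|=\sum_{m<j<r(m+1)}\binom nj
\end{equation}
holds if and only if $\ell\le3$.
\end{theorem}

The case $\ell=2$ is the one treated by Frankl \cite{F}.

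\begin{proof}
Again let $k=r+1$ and $N=n+1$.
The family $\mathcal K(n,r)$ omits $S(n,m)+S(n,m+1-\ell)$ subsets of $[n]$.
By \eqref{eq:1}, a largest $r$-sum-free family omits $2^N-e(N,k)$ of them.
Note that $m\ge1$ when $\ell\ge2$. By Theorem~\ref{th:4.2},
\[
2^N-e(N,k)=
\begin{cases}
2S(n,m)&\text{if }\ell=1,\\
S(N,m)&\text{if }\ell=2,\\
S(N,m)-\binom n{m-1}&\text{if }\ell=3.
\end{cases}
\]
Since $S(N,m)=S(n,m)+S(n,m-1)$, this proves \eqref{eq:4.1} for $\ell\le3$.

For $\ell\ge4$ consider the $r$-sum-free family
\[
\{F\subset[n]:\ m+1\le|F|+|F\cap\{1\}|<r(m+1)\}.
\]
Compared with $\mathcal K(n,r)$ it gains $\binom{n-1}{m-1}$ sets and loses $\binom{n-1}{r(m+1)-2}=\binom{n-1}{m+2-\ell}$ sets.
The gain is larger, because $m+2-\ell<m-1\le(n-1)/2$.
\end{proof}

\begin{theorem}
\label{th:4.4}
Let $n$ and $r$ be as in Theorem~\ref{th:1}. Suppose that $n+1=(r+1)(m+1)-t$, where $m,t\ge1$ and $r\ge tm+3t+2$. Then
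\[
\{F\subset[n]:\ m+1\le|F|+|F\cap[t-1]|<r(m+1)\}
\]
is a largest $r$-sum-free family.
\end{theorem}

\begin{proof}
This family is $\mathcal P(n+1,r+1)^\circ$. Apply Theorems~\ref{th:1} and~\ref{th:4.2}(ii).
\end{proof}

\begin{remark}
One family $\mathcal G$ can give non-isomorphic families $\mathcal G^\circ$, depending on which of its points is labelled $n+1$.
The two extremal families found in \cite{FK5} for $r=2$ and each of $n\equiv0,2\pmod3$ arise in exactly this way.
Theorem~\ref{th:1} also shows that the largest $r$-sum-free families have a stronger property: none of their members even contains $r$ pairwise disjoint members.
\end{remark}

Recent work on the matching problem transfers in the same way.
Kupavskii and Sokolov \cite{KS} found $e(N,k)$ for $N\le3k$, so \eqref{eq:1} gives $f(n,r)$ whenever $9\le r\le n\le3r+2$.
The preprint \cite{EK} determines $e(N,k)$ whenever $k$ is large in terms of $N/k$, so \eqref{eq:1} gives $f(n,r)$ in every residue class once $r$ is large in terms of $n/r$.

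We have not evaluated $f(n,r)$ in closed form for all $n$ and $r$; by \eqref{eq:1}, doing so amounts to solving the matching problem in full.
Nor have we computed $n_0$. The finitely many pairs with $3\le r\le8$ and $n<n_0$ lie outside Theorem~\ref{th:1}, and we know of none for which \eqref{eq:1} fails.

\end{document}
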